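\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RSK}{{\sf RSK}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mon}[1]{\langle #1\rangle}

\begin{document}
\pagestyle{plain}
\title{The RSK operator by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stelzer and Yong classified when the Robinson--Schensted--Knuth correspondence, acting linearly on polynomials in the entries of a matrix, is diagonalizable. They also obtained results on its eigenvalues, determinant, and trace. We give a short proof of their theorem that needs no machine computation. It rests on the observation that the operator commutes with multiplication by the southeast variable.
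\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The subject of this paper is the linear operator defined by the \emph{Robinson--Schensted--Knuth correspondence} (RSK). The ring
\[R_{m,n}:={\mathbb C}[z_{ij}]_{1\leq i\leq m,\,1\leq j\leq n}\]
has a basis of monomials $z^\alpha$, indexed by $m\times n$ matrices $\alpha$ over $\NN=\{0,1,2,\dots\}$. Doubilet--Rota--Stein \cite{Rota} found another basis, the \emph{standard bitableaux} $[P|Q]$, indexed by pairs of semistandard tableaux of equal shape. RSK matches the two index sets, and so defines a linear map
\[\RSK:R_{m,n}\to R_{m,n},\qquad z^\alpha\mapsto [P|Q]\quad\text{for }(P,Q)={\rm RSK}(\alpha).\]
Let $\RSK_{m,n,d}$ be its restriction to the space $R_{m,n,d}$ of forms of degree $d$.

Bruns--Conca--Raicu--Varbaro \cite[Question~4.2.8]{Bruns} raised the problem of understanding this operator, and Stelzer--Yong \cite{SY, SYabs} proved the theorem below. Phan--Xia \cite{PX} later settled a conjecture from \cite{SY} about its diagonal entries. We know of no earlier proof of the theorem other than the original one.

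Let $\mathcal G_{m,n,d}$ be the tree obtained from paths with $m$, $n$ and $d$ vertices by identifying one endpoint of each. It is a Dynkin diagram of type $ADE$ exactly when $\frac1m+\frac1n+\frac1d>1$. If a parameter is zero, we take this inequality as the definition, with $1/0=\infty$. The tree is $E_9$ when $\{m,n,d\}=\{2,3,6\}$.

\begin{theorem}[{\cite[Theorem~1.1]{SY}}]\label{thm:main}
Let $m,n,d\in\NN$.
\begin{itemize}
\item[(I)] (Section~\ref{sec:diag}) $\RSK_{m,n,d}$ is diagonalizable exactly when $d\leq 3$ or $\mathcal G_{m,n,d}$ has type $ADE$ or $E_9$.
\item[(II)] (Section~\ref{sec:eigen}) For $m,n\geq 3$ and $d\geq 4$, the characteristic polynomial of $\RSK_{m,n,d}$ cannot be solved by radicals.
\item[(III)] (Section~\ref{sec:det}) If $2^r>d$, then
\[\det\RSK_{m,n,d}=\det\RSK_{m+2^r,n,d}=\det\RSK_{m,n+2^r,d}.\]
\item[(IV)] (Section~\ref{sec:trace}) For each $d$, ${\rm Tr}\ \RSK_{m,n,d}$ is a polynomial in $m$ and $n$ of degree at most $d$ in each. In particular, it is $O(m^dn^d)$.
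\end{itemize}
\end{theorem}

The proof in \cite{SY} analyzes bump chains, constructs a unique reduction of every weight, and counts the weights having a given reduction. All four parts are deduced from the resulting block decomposition. For (I), the negative cases use the minimal polynomials of four matrices of sizes $6$ to $8$, and the $E_9$ case is reported as the outcome of a finite computation.

Our proof uses none of that theory, and it displays the calculations it needs. Besides basic linear algebra and Galois theory, it relies only on two classical facts, Theorems~\ref{thm:knuth} and~\ref{thm:DRS}.

\subsection{Weight spaces and RSK-commuting maps}
Suppose that the entries of $\sigma\in\NN^m$ and of $\pi\in\NN^n$ both sum to $d$. The \emph{weight space} $R_{\sigma,\pi}$ is spanned by the $z^\alpha$ for which $\alpha$ has row sums $\sigma$ and column sums $\pi$. The operator $\RSK_{m,n,d}$ is the direct sum of its restrictions $\RSK_{\sigma,\pi}$ to these spaces. Following \cite{SY}, we call a linear map \emph{RSK-commuting} if it intertwines the operators $\RSK$ on its source and target.

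Stelzer and Yong work with RSK-commuting isomorphisms. Most of our savings come from using an injection instead.

\begin{proposition}[Monotonicity]\label{prop:mono}
Let $m,n\geq1$. Every $f\in R_{m,n}$ satisfies
\[\RSK(z_{mn}f)=z_{mn}\RSK(f).\]
Consequently, if $m\leq m'$, $n\leq n'$ and $d\leq d'$, then $\RSK_{m,n,d}$ is similar to the restriction of $\RSK_{m',n',d'}$ to an invariant subspace.
\end{proposition}

Thus (II) needs checking only at $(3,3,4)$, and the negative half of (I) only at $(2,4,4)$, $(3,3,4)$ and $(2,3,7)$. Moreover, the powers of $z_{mn}$ filter each weight space by invariant subspaces. This cuts the $E_9$ case down to two substitutions and a table of operators of dimension at most~$3$. Parts (III) and (IV) need no comparison between degrees at all.

To keep that table short we use, once, the multiplication theorem on which \cite{SY} is built. We reprove it in full by a pigeonhole argument.

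\begin{theorem}[{\cite[Theorem~1.5]{SY}}]\label{thm:mult}
Multiplication by $z_{k\ell}$ is an RSK-commuting isomorphism $R_{\sigma,\pi}\to R_{\sigma+\vec e_k,\pi+\vec e_\ell}$ exactly when $\sigma_k+\pi_\ell\geq d$.
\end{theorem}

The four weight spaces that witness the negative statements were found in \cite{SY}. Other debts to that paper are noted where they occur.

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:maps} proves Proposition~\ref{prop:mono} and Theorem~\ref{thm:mult}. Section~\ref{sec:examples} gives a product formula for $m=2$ and applies it to three families of weights. Sections~\ref{sec:eigen}--\ref{sec:trace} prove parts (II), (I), (III) and (IV) of Theorem~\ref{thm:main}, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{RSK}
Our conventions agree with \cite{SY}. The \emph{word} of $\alpha$ is formed by scanning its columns from left to right, each from top to bottom. At position $(i,j)$ we write $\alpha_{ij}$ copies of the letter $i$, each carrying the label $j$.

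A letter inserted into a row \emph{bumps} the leftmost strictly larger entry, which is then inserted into the next row. If there is no larger entry, the letter is appended. The tableau $P$ is built by inserting the letters of the word into the first row, one at a time. Each insertion creates one box, and $Q$ records in that box the label of the letter that started the insertion. Set ${\rm RSK}(\alpha)=(P,Q)$.

\begin{theorem}[{\cite{Knuth}; see \cite[Sections~7.11 and~7.13]{ECII}}]\label{thm:knuth}
${\rm RSK}$ is a bijection from $m\times n$ matrices over $\NN$ to pairs of semistandard tableaux of equal shape, with entries at most $m$ and $n$ respectively. Transposing the matrix interchanges the two tableaux.
\end{theorem}

\subsection{Bitableaux}
A column of $P$ and the matching column of $Q$ list the row and column indices of a minor of $[z_{ij}]$. The product of these minors over all columns is $[P|Q]$. The next theorem is used only in Section~\ref{sec:det}.

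\begin{theorem}[{\cite{Rota}; see \cite[Theorem~3.2.1]{Bruns}}]\label{thm:DRS}
The standard bitableaux form a $\ZZ$-basis of $\ZZ[z_{ij}]$.
\end{theorem}

\subsection{Basic consequences}
The following observations also appear in \cite[Sections~2 and~3]{SY}.

\begin{lemma}\label{lemma:basic}
$\RSK$ preserves each weight space. The following ring maps are RSK-commuting:
\begin{itemize}
\item[(I)] $z_{ij}\mapsto z_{\phi(i)\psi(j)}$, for strictly increasing functions $\phi$ and $\psi$;
\item[(II)] $z_{ij}\mapsto z_{ji}$.
\end{itemize}
\end{lemma}
\begin{proof}
If $z^\alpha\in R_{\sigma,\pi}$, then $P$ contains $\sigma_i$ copies of $i$ and $Q$ contains $\pi_j$ copies of $j$. Each term of a minor uses each of its rows and columns once, so $[P|Q]\in R_{\sigma,\pi}$. Part (I) holds because the construction depends only on the relative order of the indices. Part (II) follows from Theorem~\ref{thm:knuth}.
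\end{proof}

Hence, up to similarity, $\RSK_{\sigma,\pi}$ is unchanged if we insert or delete zero entries in $\sigma$ or $\pi$, or interchange $\sigma$ and $\pi$.

\subsection{Notational conventions and an example}
We drop the commas in weights, and we write a tableau row by row, with slashes between the rows. Once $\pi$ is fixed, a monomial is determined by its word $i_1\dots i_d$, and we denote it by $\mon{i_1\dots i_d}$. For instance, if $\pi=121$ then $\mon{2131}=z_{21}z_{12}z_{32}z_{13}$.

\begin{example}\label{exa:111}
We show that $\RSK_{111,111}$ is diagonalizable. It acts by
\begin{align*}
\mon{123}&\mapsto[123\,|\,123]=\mon{123},\\
\mon{213}&\mapsto[13/2\,|\,13/2]=\mon{123}-\mon{213},\\
\mon{132}&\mapsto[12/3\,|\,12/3]=\mon{123}-\mon{321},\\
\mon{231}&\mapsto[13/2\,|\,12/3]=\mon{132}-\mon{231},\\
\mon{312}&\mapsto[12/3\,|\,13/2]=\mon{132}-\mon{312},\\
\mon{321}&\mapsto[1/2/3\,|\,1/2/3]=\mon{123}-\mon{213}-\mon{132}+\mon{231}+\mon{312}-\mon{321}.
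\end{align*}
The vector $\mon{231}-\mon{312}$ is an eigenvector. An invariant complement is spanned by $s=\mon{231}+\mon{312}$ and the other four monomials. Within it, the span of $\mon{123}$ and $\mon{213}$ is invariant, with eigenvalues $1$ and $-1$. On the quotient by that span,
\[\mon{132}\mapsto-\mon{321},\qquad s\mapsto 2\mon{132}-s,\qquad \mon{321}\mapsto-\mon{132}+s-\mon{321}.\]
The characteristic polynomial here is $t^3+2t^2+1$, which is irreducible over $\mathbb Q$. So the five eigenvalues on the complement are distinct.
\end{example}

\section{RSK-commuting maps and a block decomposition}\label{sec:maps}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Multiplying a monomial by $z_{mn}$ adds the letter $m$, with label $n$, to the end of its word. This letter bumps nothing. So $(P,Q)$ gains the one-box column $(m|n)$, and $[P|Q]$ is multiplied by $z_{mn}$. For the second statement, multiply by $z_{mn}^{d'-d}$ and then include $R_{m,n}$ in $R_{m',n'}$, using Lemma~\ref{lemma:basic}(I).
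\end{proof}

In the next proof, the treatment of surjectivity follows \cite[Section~3]{SY}. The observation that the extra letter affects only the first row is also made there, in terms of bump chains. The count in the last paragraph replaces their comparison of bump chains with the length of the second row.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let ${\rm out}(\alpha)$ be the sum of the entries of $\alpha$ lying neither in row $k$ nor in column $\ell$. For $z^\alpha\in R_{\sigma,\pi}$, inclusion-exclusion gives
\begin{equation}\label{eqn:out}
\alpha_{k\ell}-{\rm out}(\alpha)=\sigma_k+\pi_\ell-d.
\end{equation}
For a monomial $z^\beta$ of the target, the difference $\beta_{k\ell}-{\rm out}(\beta)$ is one larger.

Suppose $\sigma_k+\pi_\ell<d$, and choose $\beta$ with $\beta_{k\ell}$ minimal. If $\beta_{k\ell}>0$, then $\beta_{ij}>0$ for some $i\neq k$ and $j\neq\ell$, and replacing $z_{k\ell}z_{ij}$ by $z_{kj}z_{i\ell}$ contradicts minimality. So $\beta_{k\ell}=0$, and multiplication is not surjective.

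Now suppose $\sigma_k+\pi_\ell\geq d$. Then always $\beta_{k\ell}\geq1$, so multiplication is bijective. Fix $z^\alpha\in R_{\sigma,\pi}$, and let $(P,Q)$ and $(P',Q')$ be the tableaux of $z^\alpha$ and $z_{k\ell}z^\alpha$. The word of $\alpha$ contains a run of $\alpha_{k\ell}$ letters $k$ with label $\ell$, and the second word has an extra $k$ just after this run. Letters larger than $k$ that precede the run, and letters smaller than $k$ that follow it, are all counted by ${\rm out}(\alpha)$. By \eqref{eqn:out}, there are at most $\alpha_{k\ell}$ of them.

The run therefore bumps every entry larger than $k$ out of the first row, and leaves at least $\alpha_{k\ell}$ copies of $k$ there. Hence the extra $k$ is appended. From then on, the two first rows differ by one copy of $k$, and each new letter bumps the same value from both, or nothing from either. This is clear for a letter $\geq k$. When a letter $<k$ arrives, fewer than $\alpha_{k\ell}$ copies of $k$ have been bumped since the run, so both rows still contain $k$ and have the same set of values. It follows that $(P',Q')$ and $(P,Q)$ agree below the first row.

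The shape of $(P',Q')$ has $d+1$ boxes, while the $k$'s in $P'$ and the $\ell$'s in $Q'$ together number $\sigma_k+\pi_\ell+2\geq d+2$. So in some column their number exceeds the height. A column has at most one $k$ in $P'$ and at most one $\ell$ in $Q'$, so this must be a one-box column $(k|\ell)$. Deleting it leaves a semistandard pair with the same contents and the same lower rows as $(P,Q)$. That pair is therefore $(P,Q)$, and $[P'|Q']=z_{k\ell}[P|Q]$.
\end{proof}

For the determinant and trace, a coarse decomposition is enough. Let $B_{a,b,d}$ be the direct sum of the $\RSK_{\sigma,\pi}$ of degree $d$ for which $\sigma\in\NN^a$ and $\pi\in\NN^b$ have no zero entries. An operator on the zero space has determinant $1$ and trace $0$.

\begin{lemma}\label{lemma:blocks}
$\RSK_{m,n,d}$ is similar to $\displaystyle\bigoplus_{0\leq a,b\leq d}B_{a,b,d}^{\oplus\binom ma\binom nb}$.
\end{lemma}
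\begin{proof}
Sort the monomials of degree $d$ by the set of rows and the set of columns they involve. Each set has at most $d$ elements. By Lemma~\ref{lemma:basic}(I), every choice of $a$ rows and $b$ columns contributes one copy of $B_{a,b,d}$.
\end{proof}

\section{Three families of two-row weights}\label{sec:examples}

In this section $m=2$ and $\sigma=(p,q)$. Setting $z_{1j}=x_j$ and $z_{2j}=1$ identifies $R_{\sigma,\pi}$ with the forms of degree $p$ that have degree at most $\pi_j$ in each $x_j$. The first $p$ entries in the first row of $P$ are $1$'s, and all its other entries are $2$'s. So if $Q$ has rows $i_1i_2\dots$ and $j_1\dots j_s$, then
\begin{equation}\label{eqn:tworow}
[P|Q]=(x_{i_1}-x_{j_1})\cdots(x_{i_s}-x_{j_s})\,x_{i_{s+1}}\cdots x_{i_p}.
\end{equation}
For the rest of the section take $n=3$. Write $x,y,w$ for $x_1,x_2,x_3$, and $T$ for $\RSK_{\sigma,\pi}$.

\begin{lemma}\label{lemma:formula}
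Given $x^ay^bw^c\in R_{\sigma,\pi}$, put
\[u=\min\{b,\ \pi_1-a\},\qquad v=\min\{c,\ \pi_1+\pi_2-a-b-u\}.\]
Let $h_1,h_2,\dots$ consist of $\pi_1$ copies of $x$, then $\pi_2-u$ copies of $y$, then copies of $w$. Then
\[T(x^ay^bw^c)=\prod_{i=1}^{u}(h_i-y)\prod_{i=u+1}^{u+v}(h_i-w)\prod_{i=u+v+1}^{p}h_i.\]
\end{lemma}
\begin{proof}
The word is $1^a2^{\pi_1-a}\,1^b2^{\pi_2-b}\,1^c2^{\pi_3-c}$. A $2$ is always appended to the first row, and a $1$ bumps a $2$ from that row whenever one is present. Hence $u$ letters with label $2$ and $v$ letters with label $3$ cause a bump. The rows of $Q$ are thus $1^{\pi_1}2^{\pi_2-u}3^{\pi_3-v}$ and $2^u3^v$. Apply \eqref{eqn:tworow}.
\end{proof}

The formula does not involve $\pi_3$, as Proposition~\ref{prop:mono} predicts. Fix $p,\pi_1,\pi_2$ with $p\leq\pi_1+\pi_2$, and let $V_c$ be the weight space with $\pi_3=c$. We obtain a chain of $T$-invariant subspaces
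\[V_0\subseteq V_1\subseteq V_2\subseteq\cdots.\]
The operator on $V_c/V_{c-1}$ is found by taking the coefficient of $w^c$.

\subsection{Weights with \texorpdfstring{$p\leq\pi_1$}{a large first column}}
For the \emph{triangular weights} of \cite{SY}, the identity $T^2={\rm Id}$ is proved there by a binomial summation. A substitution explains it.

\begin{proposition}\label{prop:inv}
If $p\leq\pi_1$, then $T^2={\rm Id}$. Also, $\RSK_{2,2,d}^2={\rm Id}$ for every $d$.
\end{proposition}
\begin{proof}
Here $\pi_1-a\geq b+c$, so $u=b$, $v=c$ and $h_1=\dots=h_p=x$. Thus $T$ is the substitution $y\mapsto x-y$, $w\mapsto x-w$, which is an involution. For a weight space of $R_{2,2,d}$, transpose if necessary so that $\sigma_1\leq\pi_1$, and take $\pi_3=0$.
\end{proof}

\subsection{Seven small weights}

\begin{proposition}\label{prop:seven}
$T$ is diagonalizable for the seven weights in Table~\ref{table:seven}.
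\end{proposition}

\begin{table}[ht]
\footnotesize
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|l|l|}
\hline
(\sigma,\pi)&c&\text{$T$ on the monomials of $w$-degree $c$}&\chi_c(t)\\
\hline
(22,112)&1&xw\mapsto(x-w)y,\quad yw\mapsto(x-y)w&t^2+t+1\\
\hline
(23,122)&1&xw\mapsto(x-w)y,\quad yw\mapsto(x-y)(y-w)&t^2-t-1\\
\hline
(33,123)&1&xyw\mapsto(x-w)y^2,\quad y^2w\mapsto(x-y)yw&t^2+t+1\\
&2&xw^2\mapsto(x-w)(y-w)y,\quad yw^2\mapsto(x-y)(y-w)w&t^2-t+1\\
&3&w^3\mapsto(x-w)(y-w)^2&t+1\\
\hline
(33,213)&1&x^2w\mapsto(x-w)xy,\quad xyw\mapsto(x-y)xw&t^2+t+1\\
&2&xw^2\mapsto(x-w)^2y,\quad yw^2\mapsto(x-y)(x-w)w&t^2-t+1\\
&3&w^3\mapsto(x-w)^2(y-w)&t+1\\
\hline
(33,132)&1&xyw\mapsto(x-w)y^2,\quad y^2w\mapsto(x-y)(y-w)y&t^2-t-1\\
&2&xw^2\mapsto(x-w)(y-w)y,\quad yw^2\mapsto(x-y)(y-w)^2&t^2+t-1\\
\hline
(33,222)&1&x^2w\mapsto(x-w)xy,\quad xyw\mapsto(x-y)(x-w)y,&t^3+t+1\\
&&y^2w\mapsto(x-y)^2w&\\
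&2&xw^2\mapsto(x-w)^2y,\quad yw^2\mapsto(x-y)(x-w)(y-w)&t^2+t-1\\
\hline
(33,231)&1&x^2w\mapsto(x-w)xy,\quad xyw\mapsto(x-y)(x-w)y,&t^3+2t^2-t-1\\
&&y^2w\mapsto(x-y)^2(y-w)&\\
\hline
\end{array}\]
\caption{Values of Lemma~\ref{lemma:formula}, and the characteristic polynomial $\chi_c$ of $T$ on $V_c/V_{c-1}$.}
\label{table:seven}
\end{table}

\begin{proof}
By Proposition~\ref{prop:inv}, $T$ is diagonalizable on $V_0$, with eigenvalues in $\{\pm1\}$. For each weight, the listed polynomials $\chi_c$ are distinct and irreducible over $\mathbb Q$. The only linear one is $t+1$, and where it occurs, $V_0$ is spanned by the fixed vector $x^{\pi_1}y^{\pi_2}$. So each listed step from $V_{c-1}$ to $V_c$ adds only new, simple eigenvalues, and preserves diagonalizability.

It remains to pass from $V_1$ to $V_2$ for the two weights with $p=2$. In both cases $T(w^2)=(x-w)(y-w)$. Hence $w^2-xw$ is fixed by $T$, and it spans a complement to $V_1$.
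\end{proof}

\subsection{The boundary case}

\begin{proposition}\label{prop:boundary}
$\RSK_{42,222}$ is diagonalizable, and $\RSK_{43,223}$ is not.
\end{proposition}
\begin{proof}
The two spaces are $V_2$ and $V_3$ for $p=4$ and $\pi_1=\pi_2=2$. Divide every form by $x^2y^2$, and put $X=w/x$ and $Y=w/y$. The monomial $x^{2-i}y^{2-j}w^{i+j}$ becomes $X^iY^j$.

If $i+j\leq2$, then $u=i$ and $v=j$ in Lemma~\ref{lemma:formula}, which gives
\[T(X^iY^j)=(Y-X)^i(1-X)^j.\]
This substitution permutes $X$, $Y-X$ and $1-Y$ cyclically. So $T^3={\rm Id}$ on $V_2$, proving the first claim.

The remaining monomials of $V_3$ are $f=XY^2$ and $g=X^2Y$, for which $(u,v)=(0,3)$ and $(1,2)$ respectively. Modulo $V_1={\rm span}\{1,X,Y\}$,
\begin{align*}
Tf&=(1-X)^2(1-Y)\equiv X^2+2XY-g,\\
Tg&=(Y-X)(1-X)(1-Y)\equiv X^2-Y^2+f-g.
\end{align*}
The characteristic polynomial on $V_3/V_2$ is $t^2+t+1$, so every eigenvalue on $V_3$ is a cube root of unity. Diagonalizability would therefore force $T^3={\rm Id}$. But modulo $V_1$, the operator $T$ acts on quadratic forms by $X\mapsto Y-X$, $Y\mapsto-X$. Hence
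\[T^2f\equiv2(X-Y)^2-f+g,\qquad T^3f\equiv f+Y^2-2XY\not\equiv f.\qedhere\]
\end{proof}

\begin{remark}
It follows that $\RSK_{43,223}$ has minimal polynomial $(t-1)(t^2+t+1)^2$. The polynomial printed in the proof of \cite[Theorem~6.2]{SY} has an extra factor $t-1$. This does not affect the conclusion drawn there.
\end{remark}

\section{Eigenvalues}\label{sec:eigen}

The quintic below, and the method of identifying its Galois group, are from \cite[Section~5]{SY}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(II)]
By Proposition~\ref{prop:mono}, $\RSK$ acts on $R_{211,121}$ modulo the multiples of $z_{33}$. The action is
\begin{align*}
\mon{1132}&\mapsto[112/3\,|\,122/3]\equiv-\mon{3121},\\
\mon{1231}&\mapsto[113/2\,|\,122/3]\equiv\mon{1132}-\mon{2131},\\
\mon{2131}&\mapsto[11/23\,|\,12/23]\equiv\mon{2131}-\mon{1231},\\
\mon{3112}&\mapsto[112/3\,|\,123/2]\equiv\mon{1132}-\mon{3112},\\
\mon{3121}&\mapsto[11/2/3\,|\,12/2/3]\equiv-\mon{1132}+\mon{2131}+\mon{3112}-\mon{3121}.
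\end{align*}
Expansion along the first column gives the characteristic polynomial
\[F(t)=t(t+1)^2(t^2-t-1)-(t^3-t^2+1)=t^5+t^4-3t^3-2t^2-t-1.\]
By Proposition~\ref{prop:mono} again, $F$ divides the characteristic polynomial of $\RSK_{m,n,d}$ whenever $m,n\geq3$ and $d\geq4$. So it suffices to show that $F$ has Galois group $\mathfrak S_5$ over $\mathbb Q$.

Modulo $2$, the polynomial $F$ has no root and is not divisible by $t^2+t+1$. So $F$ is irreducible, and its group contains a $5$-cycle. The signs of $F$ at $-3,-1,0,2$ alternate, so at least three roots are real. Not all five are real, because the squares of their reciprocals sum to $(-1)^2-2\cdot2=-3$. Complex conjugation is therefore a transposition. A $5$-cycle and a transposition generate $\mathfrak S_5$.
\end{proof}

\section{Diagonalizability}\label{sec:diag}

\begin{theorem}\label{thm:diag}
For $2\leq m\leq n$, the operator $\RSK_{m,n,d}$ is diagonalizable in the following cases and in no others:
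\begin{itemize}
\item[(I)] $(m,n)=(2,2)$;
\item[(II)] $(m,n)=(2,3)$ and $d\leq6$;
\item[(III)] $d\leq3$.
\end{itemize}
\end{theorem}
\begin{proof}
(I) This follows from Proposition~\ref{prop:inv}.

(II) We use induction on $d$. Consider a block with $\sigma=(p,q)$ and $\pi\in\NN^3$. If $\sigma_k+\pi_\ell>d$ for some $k$ and $\ell$, then Theorem~\ref{thm:mult} identifies the block with $\RSK_{\sigma-\vec e_k,\pi-\vec e_\ell}$, which has degree $d-1$. If some $\pi_j=0$, or if $p\leq\pi_1$, then Proposition~\ref{prop:inv} applies. So we may assume
\[1\leq\pi_j\leq\min\{p,q\}\ \text{ for all $j$},\qquad \pi_1<p.\]
In particular $p\geq2$, and $\pi_3\leq q$ gives $p\leq\pi_1+\pi_2$.

If $p=2$, then $\pi_1=1$ and $\pi_2,\pi_3\leq2$. If $p=3$, then $(\pi_1,\pi_2)$ is one of $(1,2)$, $(2,1)$, $(1,3)$, $(2,2)$, $(2,3)$, and $\pi_3\leq6-\pi_1-\pi_2$. Either way, the weight space is an invariant subspace $V_c$ of a space covered by Proposition~\ref{prop:seven}. If $p\geq4$, then $q\leq2$ and $p+q=\pi_1+\pi_2+\pi_3\leq3q$. This forces $(\sigma,\pi)=(42,222)$, which is covered by Proposition~\ref{prop:boundary}.

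(III) After zeros are deleted, $\sigma$ and $\pi$ have at most three entries each. If both have three, Example~\ref{exa:111} applies. Otherwise, by Lemma~\ref{lemma:basic}, the block is similar to a block of $\RSK_{2,3,d}$, and (II) applies.

Every remaining triple is, coordinate by coordinate, at least one of $(2,3,7)$, $(2,4,4)$ and $(3,3,4)$. By Proposition~\ref{prop:mono}, it suffices to rule out these three. Proposition~\ref{prop:boundary} handles the first. For each of the others, we exhibit a vector $f$ such that $\RSK(f)-f$ is a nonzero fixed vector. A diagonalizable operator has no such $f$.

For $(2,4,4)$, take the weight $(22,1111)$ and use \eqref{eqn:tworow}. The monomial $x_1x_2$ is fixed. The words $1212$, $2112$, $2121$, $2211$ have $Q=124/3$, $134/2$, $13/24$, $12/34$ respectively, so
\begin{align*}
x_1x_3&\mapsto(x_1-x_3)x_2,& x_2x_3&\mapsto(x_1-x_2)x_3,\\
x_2x_4&\mapsto(x_1-x_2)(x_3-x_4),& x_3x_4&\mapsto(x_1-x_3)(x_2-x_4).
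\end{align*}
Hence
\[f=3x_3x_4-3x_2x_4+x_2x_3-2x_1x_3\quad\text{satisfies}\quad\RSK(f)=f+x_1x_2.\]

For $(3,3,4)$, take the weight $(211,211)$. Prefixing a $1$ to a word in Example~\ref{exa:111} adds a $1$ to the first rows of $P$ and $Q$. Those tableaux have at most one column of height greater than one, so the effect is to insert $(1|1)$ as the second column. The six expansions in that example therefore remain valid with a $1$ prefixed to every word. In particular, $\mon{1123}$ is fixed. In addition,
\[\mon{2311}\mapsto[11/23\,|\,11/23]=\mon{1123}-\mon{1213}-\mon{1321}+\mon{2311}.\]
Hence
\[f=4\mon{2311}-2\mon{1321}-\mon{1213}-\mon{1231}-\mon{1312}\]
satisfies $\RSK(f)=f+\mon{1123}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(I)]
By Lemma~\ref{lemma:basic}(II), assume $m\leq n$. If $m\leq1$, then no bumping occurs, $\RSK$ is the identity, and $\frac1m+\frac1n+\frac1d>1$. Suppose $m\geq2$. The case $d\leq3$ is Theorem~\ref{thm:diag}(III). For $d\geq4$, the inequality holds exactly when $(m,n)=(2,2)$, or $(m,n)=(2,3)$ and $d\leq5$. Type $E_9$ adds the triple $(2,3,6)$. These are cases (I) and (II) of Theorem~\ref{thm:diag}.
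\end{proof}

\section{Determinant}\label{sec:det}

As in \cite[Section~7]{SY}, the periodicity comes from the parity of binomial coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:main}(III)]
By Theorems~\ref{thm:knuth} and~\ref{thm:DRS}, $\RSK$ carries one $\ZZ$-basis of $\ZZ[z_{ij}]$ to another. Its blocks are therefore invertible over $\ZZ$, so $\det B_{a,b,d}=\pm1$. Lemma~\ref{lemma:blocks} gives
\[\det\RSK_{m,n,d}=\prod_{0\leq a,b\leq d}(\det B_{a,b,d})^{\binom ma\binom nb}.\]
Modulo $2$ we have $(1+t)^{m+2^r}\equiv(1+t)^m(1+t^{2^r})$. Thus $\binom{m+2^r}{a}\equiv\binom ma$ for $a\leq d<2^r$. The same holds with $n$ and $b$ in place of $m$ and $a$.
\end{proof}

\section{Trace}\label{sec:trace}

\begin{proof}[Proof of Theorem~\ref{thm:main}(IV)]
Lemma~\ref{lemma:blocks} gives
\[{\rm Tr}\ \RSK_{m,n,d}=\sum_{0\leq a,b\leq d}\binom ma\binom nb\,{\rm Tr}\ B_{a,b,d}.\]
The traces on the right do not depend on $m$ or $n$, so this is a polynomial of degree at most $d$ in each variable.
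\end{proof}

Since $B_{d,d,d}=\RSK_{1^d,1^d}$, the coefficient of $m^dn^d$ is ${\rm Tr}\ \RSK_{1^d,1^d}/(d!)^2$. This recovers the leading term found in \cite[Theorem~8.1]{SY}.

\end{document}
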